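\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Finite Differential Tropical Bases for Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\let\thefootnote\relax\footnotetext{
\emph{2020 Mathematics Subject Classification}. 12H05, 12H25, 13N99, 14T99.\\
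\emph{Keywords and phrases.} Differential Algebra, Tropical Differential Equations, Tropical Basis, Valued Fields, Power Series Solutions.}}

\begin{abstract}
A differential tropical basis of a differential ideal is a subset whose derivatives determine all tropical solutions of the ideal. Mereta and Vargas asked which linear ordinary differential equations over a valued field have a finite one. We show that all of them do when the valuation is non-trivial, and that two elements suffice. For the trivial valuation, we show that a homogeneous linear equation with a solution of cofinite support has a finite basis exactly when it implies a two-term recurrence. This classifies the homogeneous equations with constant coefficients and rules out the nonlinear bases left open by Fink and Toghani. Finally, the equation $x'=x^2$ has no finite basis for any valuation.
\end{abstract}

\section{Introduction}
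Let $K$ be an algebraically closed field of characteristic zero with a valuation $v\colon K\to\R\cup\{\infty\}$, and let $I$ be a differential ideal in the ring
$$R=K[[t]]\{x\}$$
(the definitions are in Sections~\ref{S_DP} and~\ref{S_TS}). Tropical differential equations, introduced by Grigoriev~\cite{Gri}, describe the valuations of the coefficients of the power series solutions of $I$. This is the content of the Fundamental Theorem, proven in~\cite{AGT,FGH} for the trivial valuation and in~\cite{GaM} for non-trivial valuations, in the framework of~\cite{GiM}. The description uses every element of $I$. For polynomial ideals, finitely many elements always suffice~\cite[Section 2.6]{MS}. Fink and Toghani~\cite{FT} therefore introduced \emph{differential tropical bases}, where finiteness is understood up to derivation.

\medskip
Little is known about their existence. For the trivial valuation, it is shown in~\cite{FT} that a generic second-order linear equation with constant coefficients has no finite basis of linear forms. As pointed out in~\cite{MV}, this leaves open the possibility of a finite basis of higher degree. Over $\mathbb{C}_p$, Mereta and Vargas~\cite{MV} prove that such an equation is a basis by itself if its characteristic roots have different valuations, and they study order three under the same hypothesis. They pose the following problem~\cite[Section 1.4]{MV}.
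\begin{quote}
For which linear differential polynomials $F\in R$ does the ideal $[F]$ have a finite differential tropical basis?
\end{quote}

We solve this problem for all non-trivial valuations. For the trivial valuation we solve it for a class that contains all homogeneous equations with constant coefficients.
\begin{enumerate}
\item If $v$ is non-trivial, then every linear $F$ has a basis $\{F,aF\}$ with $a\in K[[t]]$. If $F$ has convergent coefficients and is non-singular at $t=0$, then $a$ can be chosen convergent (Theorem~\ref{main}).
\item If $v$ is trivial, and $F$ is homogeneous and has a solution with cofinite support, then $[F]$ has a finite basis if and only if it contains a two-term form. Here the basis may have any degree (Theorem~\ref{trivial}). For constant coefficients, the condition says that the non-zero characteristic roots are simple and that their ratios are roots of unity (Corollary~\ref{constant}).
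\item The ideal $[x'-x^2]$ has no finite basis, whatever the valuation (Theorem~\ref{riccati}).
\end{enumerate}
For the first result, the equation $F$ itself bounds the growth of tropical solutions. Given this bound, one lacunary series can store all the remaining conditions, in such a way that each of them dominates infinitely many derivatives of $aF$.

\medskip
The paper is organized in the following way. Section~\ref{S_DP} describes the Taylor coefficients of a differential polynomial. Section~\ref{S_TS} recalls tropical solutions and expresses them through these coefficients. Section~\ref{S_C} treats the circuits of a linear equation. The main result, Theorem~\ref{main}, is proven in Section~\ref{S_M}, and the other two results in Section~\ref{S_O}. Section~\ref{S_E} shows that the main result cannot be simplified, and answers further questions from~\cite{MV}.

\medskip
Throughout, the support of a series $\sum\varphi_it^i$ is the set of $i$ with $\varphi_i\neq0$. The series is called convergent if $v(\varphi_i)\geq-C(i+1)$ for some constant $C\geq0$ and all $i$.

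\section{Differential polynomials and their coefficients}
\label{S_DP}
We first fix the notation from differential algebra; see~\cite{Kol} for background.

\medskip
The ring $R$ is the polynomial ring over $K[[t]]$ in the variables $x^{(j)}$, $j\geq0$. Its derivation $d$ extends $d/dt$ by $dx^{(j)}=x^{(j+1)}$. The \textbf{differential ideal} $[F]$ is the ideal generated by all $d^nF$. A differential polynomial is \textbf{linear} if it has degree one in the $x^{(j)}$, and a \textbf{linear form} if it is also homogeneous.

\medskip
Let $x_0,x_1,\ldots$ be new variables. The \textbf{coefficients} $P_n\in K[x_0,x_1,\ldots]$ of $P\in R$ are defined by
\[P\Bigl(\sum_{i\geq0}x_it^i\Bigr)=\sum_{n\geq0}P_nt^n.\]
A series $\sum\varphi_it^i$ is thus a solution of $P$ if and only if all $P_n$ vanish at $(\varphi_i)_i$. For $a=\sum a_jt^j$ we have
\begin{equation}\label{rules}
(d^nP)_e=\frac{(n+e)!}{e!}\,P_{n+e},\qquad (aP)_n=\sum_{j=0}^na_jP_{n-j}.
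\end{equation}

\begin{lemma}\label{shape}
Let $P\in R$ be non-zero and homogeneous of degree $k\geq1$. There are symmetric polynomials $p_j\in K[y_1,\ldots,y_k]$, $j\in\Z$, of bounded degree, such that for all $n\geq0$
\[P_n=\sum_{i\in\N^k}p_{n-|i|}(i)\,x_{i_1}\cdots x_{i_k},\qquad |i|=i_1+\cdots+i_k.\]
They are not all zero, and $p_j=0$ for all sufficiently negative $j$.
\end{lemma}
\begin{proof}
Write $(y)_s=y(y-1)\cdots(y-s+1)$. The monomial $t^mx^{(s_1)}\cdots x^{(s_k)}$ contributes the symmetrization of $(y_1)_{s_1}\cdots(y_k)_{s_k}$ to $p_j$, where $j=m-\sum s_a$. Only finitely many multisets $\{s_1,\ldots,s_k\}$ occur in $P$, and the corresponding symmetrizations are linearly independent.
\end{proof}

For a linear form this amounts to writing $P=\sum_jt^jp_j(\theta)x$ with $\theta=t\,d/dt$.

\begin{definition}
A \textbf{two-term form} is a linear form for which exactly two of the polynomials $p_j$ are non-zero.
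\end{definition}

These are the equations of generalized hypergeometric type. An example is $x^{(j)}-\lambda x^{(i)}$ with $i\neq j$ and $\lambda\in K\setminus\{0\}$.

\section{Tropical solutions and tropical bases}
\label{S_TS}
In this section we recall the definitions used in~\cite{GiM,MV}. We then restate them in terms of the coefficients $P_n$, as is done in the proofs of the Fundamental Theorem in~\cite{AGT,FGH}.

\medskip
A \textbf{tropical power series} is a sequence $b=(b_i)_{i\geq0}$ in $\R\cup\{\infty\}$. For a series $\varphi$ we put $\trop(\varphi)=(v(\varphi_i))_i$. We order $\R^2$ lexicographically and define
\[\Val_j(b)=\bigl(i-j,\ b_i+v(i!/(i-j)!)\bigr),\qquad i=\min\{h\geq j: b_h\neq\infty\},\]
with $\Val_j(b)=\infty$ if there is no such $i$. Let $\alpha\in K[[t]]$ have lowest term $\alpha_et^e$. The value at $b$ of the term $\alpha\,x^{(j_1)}\cdots x^{(j_k)}$ is $(e,v(\alpha_e))+\sum_a\Val_{j_a}(b)$.

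\begin{definition}
The sequence $b$ is a \textbf{tropical solution} of $P\in R$ if the least value of a term of $P$ at $b$ is $\infty$ or is attained at least twice. For $G\subseteq R$, we write $\Sol(\trop(G))$ for the set of common tropical solutions of its elements. A subset $G$ of a differential ideal $I$ is a \textbf{differential tropical basis}, or simply a \textbf{basis}, of $I$ if
\[\Sol(\trop(\{d^nP:P\in G,\ n\geq0\}))=\Sol(\trop(I)).\]
\end{definition}

\begin{remark}
For the trivial valuation one often considers only supports, that is, sequences with entries in $\{0,\infty\}$. The results of Section~\ref{S_O} hold with either convention, because the sequences which exclude a basis there have entries in $\{0,\infty\}$.
\end{remark}

Now let $f\in K[x_0,x_1,\ldots]$. The value at $b$ of a term $c\,x_{i_1}\cdots x_{i_k}$ of $f$ is $v(c)+\sum_ab_{i_a}$, and $\val_b(f)$ denotes the least of these values. We call $b$ a \textbf{tropical zero} of $f$ if $\val_b(f)$ is $\infty$ or is attained at least twice. If $f$ vanishes at the coefficients of a series $\varphi$ over a valued extension of $K$, then $\trop(\varphi)$ is a tropical zero of $f$.

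\begin{lemma}\label{coefficientwise}
Let $P\in R$. Then $b$ is a tropical solution of all $d^nP$ if and only if it is a tropical zero of all $P_n$.
\end{lemma}
\begin{proof}
Let $Q=d^nP$, and substitute $\sum_{b_i\neq\infty}x_it^i$ for $x$ in $Q$. A term of value $\infty$ becomes zero. A term of value $(e,\gamma)$ becomes a series of order $e$, whose lowest coefficient is a single term in the $x_i$ of value $\gamma$.

If the least value $(e,\gamma)$ in $Q$ is attained once, it follows that $\val_b(Q_e)=\gamma$ is attained once. By~\eqref{rules}, $b$ is then not a tropical zero of $P_{n+e}$. Conversely, the terms of $Q$ with a value $(0,\gamma)$ correspond bijectively to the terms of $Q_0=n!\,P_n$ with the finite value $\gamma$. So if $b$ is not a tropical zero of $P_n$, it is not a tropical solution of $Q$.
\end{proof}

Hence $G\subseteq I$ is a basis exactly when every tropical zero of all coefficients of the elements of $G$ is a tropical zero of all coefficients of the elements of $I$. We use this form of the definition from now on.

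\section{The circuits of a linear equation}
\label{S_C}
Let $F\in R$ be linear. To treat constant terms like the others, we put $x_{-1}=1$ and $b_{-1}=0$. Let $W$ be the $K$-span of $F_0,F_1,\ldots$. The support of an element $\sum_{i\geq-1}\ell_ix_i$ of $W$ is the set of $i$ with $\ell_i\neq0$.

\begin{definition}
A \textbf{circuit} of $F$ is a non-zero element of $W$ whose support is minimal under inclusion.
\end{definition}

A circuit is determined up to a scalar by its support, so there are countably many up to scalars. Each of them is a coefficient of a polynomial multiple of $F$, since~\eqref{rules} gives
\begin{equation}\label{realize}
\sum_{i=0}^m\lambda_iF_i=(aF)_m\qquad\text{for }a=\sum_{i=0}^m\lambda_it^{m-i}.
\end{equation}

Fix a valued extension $L$ of $K$ with value group $\R$. Its residue field is infinite. The next lemma is the known fact that circuits form a tropical basis of a linear space, see~\cite[Chapter 4]{MS}. We include a proof that allows infinite entries.

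\begin{lemma}\label{lifting}
Suppose that $b$ is a tropical zero of all circuits with support in $\{-1,\ldots,k\}$. Then $F$ has a solution $\varphi\in L[[t]]$ with $v(\varphi_i)=b_i$ for $0\leq i\leq k$.
\end{lemma}
\begin{proof}
Let $W_k$ consist of the elements of $W\otimes_KL$ with support in $\{-1,\ldots,k\}$. The subspace of $W$ supported in a given set commutes with extension of scalars. So the non-zero elements of $W_k$ of minimal support are multiples of circuits.

We claim that $b$ is a tropical zero of every element of $W_k$. Otherwise take a counterexample $\ell$ of minimal support, and let $\ell_ix_i$ be its unique term of least value. Take a circuit $c$ with support inside that of $\ell$. Scale it so that $v(c_j)\geq v(\ell_j)$ for all $j$ and $c_j=\ell_j\neq0$ for some $j$. If $v(c_i)=v(\ell_i)$, then $b$ is not a tropical zero of $c$. If $v(c_i)>v(\ell_i)$, then $\ell-c$ is a counterexample with smaller support. Both are impossible.

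Let $J=\{j: -1\leq j\leq k,\ b_j\neq\infty\}$, and choose $y_j\in L$ with $v(y_j)=b_j$ for $j\in J$. Consider the space $W'=\{(\ell_jy_j)_{j\in J}:\ell\in W_k\}$. In each of its non-zero vectors, the least valuation occurs at least twice. In a matrix whose rows form a basis of $W'$, choose a maximal minor of least valuation, with set of columns $J'$. By Cramer's rule, $W'$ has a basis
\[e_h+\sum_{j\in J\setminus J'}m_{hj}e_j\quad(h\in J'),\qquad v(m_{hj})\geq0.\]
For each $h$, some $m_{hj}$ has valuation zero. As the residue field is infinite, there are $z_j$, $j\in J\setminus J'$, of valuation zero such that all $z_h=-\sum_jm_{hj}z_j$ have valuation zero too. Put $u_j=y_jz_j$ for $j\in J$ and $u_j=0$ for the other $j\leq k$, and divide by $u_{-1}$.

The linear functional $x_j\mapsto u_j$ vanishes on $W_k$. It therefore extends to a functional on the span of all $x_j$ which vanishes on $W\otimes_KL$. Its values at $x_0,x_1,\ldots$ are the coefficients of the required solution.
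\end{proof}

\begin{corollary}\label{circuits}
The set $\Sol(\trop([F]))$ consists of the common tropical zeros of the circuits of $F$.
\end{corollary}
\begin{proof}
One inclusion follows from~\eqref{realize}. For the other, let $P\in[F]$ and $n\geq0$. Apply Lemma~\ref{lifting} with $k$ larger than the indices occurring in $P_n$, and use $P(\varphi)=0$.
\end{proof}

\begin{proposition}\label{two-term}
Let $F$ be a linear form such that $[F]$ contains a two-term form $P$. Then $P$ and finitely many polynomial multiples of $F$ form a basis of $[F]$.
\end{proposition}
\begin{proof}
Let $p_{j-q}$ and $p_j$, with $q\geq1$, be the two non-zero polynomials of $P$. Choose $N\geq\max(0,-j)$ such that both terms of
\[P_{i+j}=p_{j-q}(i+q)\,x_{i+q}+p_j(i)\,x_i\]
are non-zero for all $i\geq N$. A tropical zero of all $P_n$ is then determined by $b_0,\ldots,b_{N+q-1}$. Up to scalars, finitely many circuits have support in $\{0,\ldots,N+q-1\}$. Let $G$ consist of $P$ and the multiples of $F$ that~\eqref{realize} gives for these circuits.

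Let $b$ be a tropical zero of all coefficients of the elements of $G$. By Lemma~\ref{lifting}, it agrees up to the index $N+q-1$ with $\trop(\varphi)$ for some solution $\varphi$ of $F$. Both sequences are tropical zeros of all $P_n$, so they are equal.
\end{proof}

\section{The finiteness theorem}
\label{S_M}
Corollary~\ref{circuits} describes $\Sol(\trop([F]))$ by countably many conditions. Our main result says that, for a non-trivial valuation, two differential polynomials impose all of them.

\begin{thm}\label{main}
Let $v$ be non-trivial, and let
\[F=f+f_0x+\cdots+f_rx^{(r)},\qquad f,f_0,\ldots,f_r\in K[[t]],\quad f_r\neq0.\]
There is $a\in K[[t]]$ such that $\{F,aF\}$ is a differential tropical basis of $[F]$. If $f,f_0,\ldots,f_r$ are convergent and $f_r(0)\neq0$, then $a$ can be chosen convergent.
\end{thm}

We begin with the growth bound. It is essential that the numbers $g_n$ below do not depend on $b$.

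\begin{lemma}\label{growth}
There are real numbers $0\leq g_0\leq g_1\leq\cdots$ with the following property. For every tropical zero $b$ of all $F_n$ there is $c(b)\in\R$ such that
\[\val_b(F_n)\geq c(b)-g_n\qquad\text{for all }n\geq0.\]
If $f,f_0,\ldots,f_r$ are convergent and $f_r(0)\neq0$, one can take $g_n=O(n)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{shape} to $F-f$, and let $j$ be minimal with $p_j\neq0$. Choose $N\geq\max(0,-j)$ with $p_j(i)\neq0$ for all $i\geq N$. For these $i$, the polynomial $F_{i+j}$ is the sum of $p_j(i)x_i$ and of terms of smaller index. The first term is not the unique term of least value. Hence
\[b_i\geq\min_{-1\leq h<i}b_h-C_i\qquad(i\geq N),\]
where $C_i\geq0$ depends only on $F$ and $i$. Put $c(b)=\min_{-1\leq h<N}b_h$. By induction, $b_i\geq c(b)-(C_N+\cdots+C_i)$ for $i\geq N$. Each $F_n$ has finitely many terms, so the first assertion follows.

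For the second assertion we may assume $f_r(0)=1$. The coefficient of $x_{n+r}$ in $F_n$ is then $(n+r)!/n!$. By convergence, there is $C\geq0$ such that for $-1\leq h<n+r$ the coefficient of $x_h$ has valuation at least $-C(n+r-h)$. The numbers $\tilde b_i=b_i+Ci$ therefore satisfy
\[\tilde b_{n+r}\geq\min_{-1\leq h<n+r}\tilde b_h-v\bigl((n+r)!/n!\bigr).\]
This gives $\tilde b_i\geq\min_{-1\leq h<r}\tilde b_h-r\,v(i!)$ for $i\geq0$. We conclude using $v(i!)=O(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose one circuit for each possible support, and list these as $\ell_1,\ell_2,\ldots$ so that each occurs infinitely often. Write
\[\ell_k=\sum_{i=0}^{m_k}\lambda_{k,i}F_i.\]
Fix $\pi\in K$ with $0<v(\pi)<\infty$. We construct a series
\[a=\sum_{j\geq0}a_jt^j=\sum_{k\geq1}\pi_k\sum_{i=0}^{m_k}\lambda_{k,i}\,t^{n_k-i}\]
block by block, starting with $n_0=0$. Once the first $k-1$ blocks are known, choose an integer $n_k>2(n_{k-1}+m_k)$ such that
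\begin{equation}\label{choice-n}
v(a_j)\geq-n_k\quad(j\leq n_{k-1}),\qquad v(\lambda_{k,i})\geq-n_k\quad(i\leq m_k).
\end{equation}
The $k$-th block then lies in degrees greater than $n_k/2$, and the blocks are disjoint. Let $\pi_k$ be an integer power of $\pi$ with
\begin{equation}\label{choice-pi}
-g_{n_k}-2n_k-v(\pi)\leq v(\pi_k)\leq-g_{n_k}-2n_k.
\end{equation}
By~\eqref{rules} we have
\[(aF)_{n_k}=\pi_k\ell_k+E_k,\qquad E_k=\sum_{j\leq n_{k-1}}a_jF_{n_k-j}.\]

Let $b$ be a tropical zero of all coefficients of $F$ and of $aF$. Lemma~\ref{growth}, \eqref{choice-n} and~\eqref{choice-pi} give
\[\val_b(E_k)\geq c(b)-g_{n_k}-n_k\geq v(\pi_k)+n_k+c(b).\]
Suppose that $b$ is not a tropical zero of a circuit $\ell$ in the list, so that $\val_b(\ell)$ is finite and attained once. Choose $k$ with $\ell_k=\ell$ and $n_k+c(b)>\val_b(\ell)$. Then every term of $E_k$ has a value greater than $\val_b(\pi_k\ell)$. Hence $(aF)_{n_k}$ has a unique term of least value, which is a contradiction. By Corollary~\ref{circuits}, $b\in\Sol(\trop([F]))$. Thus $\{F,aF\}$ is a basis.

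Finally, a coefficient $a_j$ in the $k$-th block satisfies $j>n_k/2$ and $v(a_j)\geq-g_{n_k}-3n_k-v(\pi)$. So $a$ is convergent whenever $g_n=O(n)$.
\end{proof}

\section{Obstructions to finite bases}
\label{S_O}
To exclude a finite basis, we replace some entries of a true tropical solution by $\infty$ in a way that the given polynomials do not detect. The next lemma controls their nonlinear terms, for any valuation. We call a monomial $x_{i_1}\cdots x_{i_k}$ \textbf{mixed} if it contains two different variables. Its \textbf{index sum} is $i_1+\cdots+i_k$, and it \textbf{avoids} a set $Z$ if none of the $i_a$ lies in $Z$.

\begin{lemma}\label{many}
For $P\in R$ there are $\varepsilon>0$ and $w_0$ with the following property. Suppose that some $P_n$ contains a mixed monomial with index sum $w\geq w_0$ and coefficient $c\neq0$. Let $Z\subseteq\N$ satisfy $|Z\cap[0,w]|\leq\varepsilon w$. Then $P_n$ contains at least two mixed monomials of the same degree and index sum which avoid $Z$ and whose coefficients have valuation at most $v(c)$.
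\end{lemma}
\begin{proof}
Write the monomial as $x_{i_1}^{\mu_1}\cdots x_{i_l}^{\mu_l}$, with $l\geq2$ distinct indices. There are finitely many possibilities for $\mu$, so we fix one. Let $\Lambda_w=\{y\in\Z^l:\mu\cdot y=w\}$. If $y\in\Lambda_w$ has distinct non-negative entries, then by Lemma~\ref{shape} the coefficient of $x_{y_1}^{\mu_1}\cdots x_{y_l}^{\mu_l}$ in $P_n$ is $h(y)$. Here $h$ is a polynomial of degree at most $D$, and $D$ depends only on $P$.

Choose a basis $e_1,\ldots,e_{l-1}$ of the lattice $\Lambda_0$, and put
\[Q=\Bigl\{\sum_as_ae_a: s_a\in\{0,\ldots,D\}\Bigr\}.\]
Let $y\in\Lambda_w$. By Newton's interpolation formula, every value of $h$ on $\Lambda_w$ is an integer combination of its values on $y+Q$. So $y+Q$ contains a point $y'$ with $v(h(y'))\leq v(c)$. It now suffices to find two disjoint translates $y+Q$ which lie in the region $0<y_1<\cdots<y_l$ and whose points have no entry in $Z$.

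Inside the hyperplane $\mu\cdot y=w$, this region is the $w$-fold dilate of a fixed open simplex of dimension $l-1$. For large $w$ it contains at least $\kappa w^{l-1}$ translates $y+Q$ with $y\in\Lambda_w$, where $\kappa>0$ is fixed. At most
\[l\,|Q|\,|Z\cap[0,w]|\,(w+1)^{l-2}\]
of them contain a point with an entry in $Z$. For small $\varepsilon$, at least $\kappa w^{l-1}/2$ translates remain. For large $w_0$, two of these are disjoint.
\end{proof}

\begin{thm}\label{trivial}
Let $v$ be trivial, and let $F$ be a linear form which has a solution in $K[[t]]$ with cofinite support. Then $[F]$ has a finite differential tropical basis if and only if it contains a two-term form.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{two-term}. For the other, let $G$ be a finite set of non-zero elements of $[F]$, none of which is a two-term form. We show that $G$ is not a basis.

Let $r$ be the order of $F$, and let $\varphi$ be a solution with cofinite support $U$. Consider sets $Z\subseteq U$ with $|Z|\leq r$ whose elements are greater than $M$ and more than $M$ apart. Let $b^Z$ be $0$ on $U\setminus Z$ and $\infty$ elsewhere. We claim that, for large $M$, each $b^Z$ is a tropical zero of all coefficients of each $P\in G$.

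\medskip
Suppose first that $P$ is linear. It is a linear form, because it lies in $[F]$. If only one of its polynomials $p_j$ were non-zero, then $P(\varphi)=0$ would force $U$ to be finite. So we can fix three indices $j$ with $p_j\neq0$, and take $M$ larger than their differences. For large $n$, the three terms $p_j(n-j)x_{n-j}$ of $P_n$ are non-zero and have indices in $U$. At most one of these indices lies in $Z$, so two of the terms have value zero at $b^Z$.

Suppose next that $P$ has a non-zero homogeneous part of degree $k\geq2$, and fix $p_j\neq0$ for this part. The polynomial $p_j\prod_{a<a'}(y_a-y_{a'})$ vanishes identically on only finitely many hyperplanes $\sum y_a=w$. Its degree is fixed, so for every large $w$ it is non-zero at a point of $\N^k$ on this hyperplane. Thus, for all large $n$, the polynomial $P_n$ contains a mixed monomial with index sum $n-j$. Apply Lemma~\ref{many} to the set $Z\cup(\N\setminus U)$, whose size is bounded independently of $Z$. For large $n$ we again obtain two terms of value zero.

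In both cases the claim holds for $n\geq n_0$, where $n_0$ does not depend on $Z$. Take $M$ also larger than all indices occurring in the $P_n$ with $P\in G$ and $n<n_0$. At these indices $b^Z$ agrees with $\trop(\varphi)$, and the claim follows.

\medskip
The space of solutions of $F$ has dimension at most $r$, and $W$ is the space of all linear forms in the $x_i$ vanishing on it. So any $r+1$ indices contain the support $C$ of a circuit. Choose them in $U$, greater than $M$ and more than $M$ apart, and let $Z$ be $C$ with one element removed. This circuit has exactly one term of finite value at $b^Z$. By Corollary~\ref{circuits}, $b^Z\notin\Sol(\trop([F]))$.
\end{proof}

\begin{corollary}\label{constant}
Let $v$ be trivial, and let $F$ be a linear form with constant coefficients and characteristic polynomial $\chi$. The following are equivalent.
\begin{enumerate}
\item The ideal $[F]$ has a finite differential tropical basis.
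\item The solutions of $F$ have only finitely many different supports.
\item The non-zero roots of $\chi$ are simple, and their ratios are roots of unity.
\end{enumerate}
\end{corollary}
\begin{proof}
Under the third condition, $\chi$ divides $z^j-\lambda z^i$ for some $i<j$ and $\lambda\neq0$. Then $x^{(j)}-\lambda x^{(i)}\in[F]$, and Proposition~\ref{two-term} gives the first condition.

Assume the first condition. If $\chi$ has no non-zero root, the solutions are polynomials of bounded degree. If it has a non-zero root $\alpha$, then $e^{\alpha t}$ has full support, and Theorem~\ref{trivial} gives a two-term form in $[F]$. The support of a solution is then determined by its intersection with a fixed initial segment. In both cases the second condition holds.

Assume the second condition. Then two indices $i<j$ belong to exactly the same supports. The functionals $\varphi^{(i)}(0)$ and $\varphi^{(j)}(0)$ have the same kernel on the space of solutions, so $\varphi^{(j)}(0)=\lambda\varphi^{(i)}(0)$ on this space for some $\lambda\neq0$. The space is stable under $d/dt$. Hence $\chi$ divides $z^j-\lambda z^i$, which gives the third condition.
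\end{proof}

The same method shows that linearity is needed in Theorem~\ref{main}.

\begin{thm}\label{riccati}
For any valuation $v$, the ideal $I=[x'-x^2]$ has no finite differential tropical basis.
\end{thm}
\begin{proof}
Let $G\subset I$ be finite, and let $q$ be a prime which is sufficiently large in terms of $G$. Put $Z=\{i\geq0: q\mid i+1\}$, and let $b$ be $\infty$ on $Z$ and $0$ elsewhere. By induction, $x^{(i)}-i!\,x^{i+1}\in I$ for all $i$. The coefficient of index zero of this polynomial is $i!\,(x_i-x_0^{i+1})$. Taking $i=q-1$, we see that $b\notin\Sol(\trop(I))$.

It remains to show that $b$ is a tropical zero of $P_n$ for all $P\in G$ and $n\geq0$. Give $x_i$ the weight $i+1$, and let $P_{n,u}$ be the part of $P_n$ of weight $u$. Different parts have no monomial in common, so it is enough to treat each of them. For all $c\in K$, the series $\sum c^{i+1}t^i$ is a solution of $I$. Therefore the coefficients of each $P_{n,u}$ sum to zero. If $u<q$, all monomials of $P_{n,u}$ avoid $Z$, and we are done.

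Let $u\geq q$. The monomials of $P_{n,u}$ have index sums $w\geq q-\deg P$, and $|Z\cap[0,w]|\leq(w+1)/q$. So Lemma~\ref{many} applies to those which are mixed. We may assume that $\val_b(P_{n,u})$ is finite. Let it be attained at the monomial $m$, which then avoids $Z$. If $m$ is mixed, the lemma shows that the least value is attained twice.

Otherwise $m=x_i^k$ with $k\leq\deg P<q$, so $u=k(i+1)$ is not divisible by $q$. Since the coefficients sum to zero, another monomial $m'$ has a coefficient of valuation at most $\val_b(P_{n,u})$. If $m'$ is a power of one variable, it avoids $Z$ because $q\nmid u$. If it is mixed, the lemma replaces it by a mixed monomial that avoids $Z$. In both cases the least value is attained a second time.
\end{proof}

\section{Examples and remarks on the finiteness theorem}
\label{S_E}
We end with examples that show the role of the valuation, of the second element $aF$, and of the infinite series $a$. They also answer the questions raised in~\cite[Section 2.2]{MV}.

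\begin{example}
Let $F=x''-3x'+2x$, with characteristic roots $1$ and $2$. For the trivial valuation, $[F]$ has no finite basis of any degree, by Corollary~\ref{constant}. Over every $\mathbb{C}_p$ it has a basis of two linear forms with convergent coefficients, by Theorem~\ref{main}.
\end{example}

Mereta and Vargas ask for an ideal $[F]$ with a finite basis of more than one element. The next example provides one, and shows that the number two in Theorem~\ref{main} is optimal for linear bases.

\begin{example}
Let $v$ be non-trivial and $F=x''+x'+x$. Up to scalars, the only circuit with support in $\{0,1,2\}$ is $F_0=2x_2+x_1+x_0$. By the proof of Proposition~\ref{two-term}, $\{F,x'''-x\}$ is a basis.

Suppose that a single linear form $P\in[F]$ is a basis, and let $j_0$ be minimal with $p_{j_0}\neq0$. For large $m$, let $b$ be the tropicalization of a non-zero solution with $\varphi_m=0$. Then $b_i=\infty$ exactly when $i\equiv m\pmod 3$.

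Assume that $P_{m+j_0}$ contains some $x_i$ with $i\not\equiv m\pmod 3$. Its least value at $b$ is then finite and attained twice. Define $b'$ by keeping the entries of index less than $m$ and taking $b'_m$ finite and large. For $i>m$, choose $b'_i$ recursively so that the value of the term $p_{j_0}(i)x_i$ of $P_{i+j_0}$ equals the least value of its other terms. Then $b'$ is a tropical zero of all $P_n$, but not of $(x'''-x)_{m-3}$. This contradicts the choice of $P$.

Since this applies to all large $m$, we get $p_j=0$ for $j\not\equiv j_0\pmod3$. So each $P_n$ involves only one class of indices modulo $3$. Replacing $b_i$ by $\infty$ for all $i\equiv m+1\pmod 3$ now gives a tropical zero of all $P_n$ which is not a tropical zero of $F_0$. Hence no such $P$ exists.
\end{example}

They also ask what happens in order two when the roots have the same valuation. For non-trivial $v$, a finite basis exists by Theorem~\ref{main}. The following criterion shows that the series $a$ cannot in general be a polynomial.

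\begin{proposition}
Let $F=x''-(\alpha+\beta)x'+\alpha\beta x$ with $v(\alpha)=v(\beta)\neq\infty$. Then $[F]$ has a finite basis of linear forms with coefficients in $K[t]$ if and only if $\beta/\alpha$ is a root of unity different from $1$.
\end{proposition}
\begin{proof}
If $\alpha\neq\beta$ and $\alpha^q=\beta^q$, apply Proposition~\ref{two-term} to $x^{(q)}-\alpha^qx$.

Otherwise put $z_n=(\beta/\alpha)^n$ if $\alpha\neq\beta$, and $z_n=n$ if $\alpha=\beta$. The $z_n$ are distinct, and the solutions of $F$ have the coefficients $\alpha^n(A+Bz_n)/n!$. In particular, a non-zero solution has at most one zero coefficient. We have $v(z_n-z_m)=\delta(n-m)$, where $\delta$ is even, finite away from $0$, and satisfies $\delta(k+k')\geq\min(\delta(k),\delta(k'))$. For each $m\geq0$, the sequence
\[b^{(m)}_n=v(\alpha^n/n!)+\delta(n-m)\]
is the tropicalization of a solution.

Let $G\subset[F]$ be a finite set of linear forms with polynomial coefficients. There is $M\geq1$ such that the indices occurring in any one $P_n$, $P\in G$, differ by at most $M$. Let $\rho=\delta(k_0)$ be the maximum of $\delta$ on $\{1,\ldots,M\}$, with $k_0$ in this set. Consider the subgroup $H=\{k\in\Z:\delta(k)>\rho\}$. Put $Z=H\cap\N$ if $H\neq0$, and $Z=\{0,(M+1)k_0\}$ if $H=0$. The set $Z$ has at least two elements, which are more than $M$ apart. Moreover,
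\[\delta(n-m)=\delta(n)\qquad\text{for }m\in Z,\ n\in\N\setminus Z.\]
Indeed, $\delta(m)\geq\rho$, while $\delta(n)$ and $\delta(n-m)$ are at most $\rho$. If one of these two is less than $\rho$, they are equal by the ultrametric inequality. Otherwise both equal $\rho$.

Let $b$ be $\infty$ on $Z$ and equal to $b^{(0)}$ elsewhere. On any $M+1$ consecutive indices, $b$ agrees with some $b^{(m)}$. So it is a tropical zero of all $P_n$ with $P\in G$. However, it has two infinite entries and a finite one. By Lemma~\ref{lifting} and Corollary~\ref{circuits}, it does not lie in $\Sol(\trop([F]))$.
\end{proof}

A last question in~\cite{MV} is whether, for the trivial valuation, a finite basis exists exactly when the associated fan has finitely many cones. The fan is that of the matroid of the equation~\cite{ABF}, whose flats are the complements of the supports of solutions. We therefore read the condition as saying that there are finitely many supports. For constant coefficients the answer is positive, by Corollary~\ref{constant}. In general it is negative.

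\begin{example}
Let $v$ be trivial, $\varphi=\sum_{i\geq0}(1+2^i)t^i$ and $F=\varphi x'-\varphi'x$. The solutions are the multiples of $\varphi$, so there are just two supports. A two-term form in $[F]$ would give non-zero polynomials $p,\tilde p$ and $q\geq1$ with
\[p(i)(1+2^{i+q})=\tilde p(i)(1+2^i)\qquad\text{for all large }i.\]
This forces both $p=\tilde p$ and $2^qp=\tilde p$, which is impossible. By Theorem~\ref{trivial}, $[F]$ has no finite basis.
\end{example}

\begin{remark}
Theorem~\ref{main} covers all linear equations when $v$ is non-trivial. When $v$ is trivial, we have not classified the inhomogeneous equations, nor the equations with non-constant coefficients all of whose solutions have infinitely many zero coefficients.
\end{remark}

\end{document}
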